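\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools,upgreek,fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem*{mainthm}{Theorem~\ref{thm:main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\smallo}{\mathfrak o}
\newcommand{\upl}{\uplambda}
\newcommand{\dd}{{\dagger\dagger}}
\newcommand{\RCF}{\mathrm{RCF}}
\renewcommand{\preceq}{\preccurlyeq}
\renewcommand{\succeq}{\succcurlyeq}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{A short proof that an $H_T$-field has one or two Liouville closures}
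\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $T$ be a power bounded o-minimal theory extending the theory of real closed ordered fields. Kaplan proved that every $H_T$-field has exactly one or exactly two $T$-Liouville closures, and determined when each case occurs. We give a short proof of this theorem. It uses power boundedness only through the Wilkie inequality, and it needs neither pseudocauchy sequences nor any earlier extension theorem for $H$-fields.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}
\noindent
The $H$-fields of Aschenbrenner and van den Dries~\cite{AD02} are ordered differential fields modeled on Hardy fields and transseries. Those authors proved that an $H$-field can be closed off under integration and exponential integration in either one or two ways. Gehret~\cite{Ge17} showed that $\upl$-freeness decides the cases they left open, and Kaplan~\cite{Ka22} extended both results to $H$-fields with o-minimal structure. We prove Kaplan's theorem, in full, by a shorter route.

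\medskip\noindent
Let $T$ be a complete, model complete o-minimal theory, in a language $\cL$, extending the theory $\RCF$ of real closed ordered fields. Consider a model $K$ of $T$ with a $T$-derivation $\partial$ (see Subsection~\ref{subsec:der}). Write $C$ for the constant field, $\cO$ for the convex hull of $C$, and $\smallo$ for the maximal ideal of $\cO$. Then $K$ is an \textbf{$H_T$-field} if
\begin{enumerate}
\item[(H1)] every element greater than $C$ has positive derivative, and
\item[(H2)] $\cO=C+\smallo$.
\end{enumerate}
Extensions, embeddings, and isomorphisms of $H_T$-fields are taken in the language $\cL\cup\{\cO,\partial\}$. We call $K$ \textbf{Liouville closed} if $Y'=s$ and $Y'/Y=s$ are solvable in $K$ for each $s\in K$. A \emph{$T$-Liouville closure} of $K$ is a Liouville closed extension obtained by repeatedly adjoining solutions of such equations, with no new constants (Definition~\ref{def:closure}).

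\subsection*{Outline and overview of the proof}
The result is the following; see Section~\ref{sec:asymp} for the words ``grounded'' and ``$\upl$-free.''

\begin{mainthm}[Kaplan]
Let $T$ be power bounded and let $K$ be an $H_T$-field. Up to isomorphism over $K$, the number of $T$-Liouville closures of $K$ is one if $K$ is grounded or is ungrounded and $\upl$-free, and it is two otherwise. Every Liouville closed $H_T$-field extension of $K$ contains a $T$-Liouville closure of $K$.
\end{mainthm}

\noindent
The proof in~\cite{Ka22}, which is the only earlier one known to us, distinguishes seven kinds of simple extension. Three are built from pseudocauchy sequences, and three more rest on bounds for derivatives of definable functions that come from the model theory of $T$-convex valuation rings. Preservation of $\upl$-freeness is checked in four cases, three of which use separate ``yardstick'' computations from~\cite{Ge17}. We replace this with three statements.
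\begin{enumerate}
\item Proposition~\ref{prop:free} shows, by one step of Newton's method, that $\upl$-freeness survives adjoining a solution of any first-order linear equation.
\item Proposition~\ref{prop:adjoin} adjoins integrals and exponential integrals when $K$ has asymptotic integration. The solution of $Y'=G(Y)$ is placed in the cut where $G(y)-y'$ changes sign.
\item Proposition~\ref{prop:fork} covers the remaining case. It uses a single cut, the one just above $\cO$, whether $K$ is grounded or has a gap, and for both ways of integrating a gap.
\end{enumerate}
Sections~\ref{sec:prelim} and~\ref{sec:val} contain the o-minimal background, and Section~\ref{sec:closures} assembles the proof. Besides basic o-minimality and $T$-convexity, we quote only Fact~\ref{fact:der} on $T$-derivations and the Wilkie inequality, which does not involve derivations. In particular, the case $T=\RCF$ is proved along with the rest. We do not treat the other results of~\cite{Ka22}, such as those on pre-$H_T$-fields and logarithmic $H_T$-fields.

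\medskip\noindent
Several ideas are borrowed. The sign change argument comes from work on the intermediate value property~\cite{vdD00,AD05}; Kaplan uses it for that property and for one kind of exponential integral. The device of testing definable functions at constants, and Lemma~\ref{lem:mvt} for immediate extensions, are also in~\cite{Ka22}. Behind Proposition~\ref{prop:free} is Gehret's insight that approximate integrals can be improved by a definite amount, while approximations to $\upl$ cannot. The last section follows the plan of~\cite{AD02,Ge17,Ka22}.

\section{Preliminaries}\label{sec:prelim}

\begin{assumption}
From now on, $T$ is power bounded with field of exponents $\Lambda$, and $K$ is an $H_T$-field.
\end{assumption}

\subsection{Notation and conventions}
We refer to~\cite{vdD98} for o-minimality and to~\cite{Mi96} for the power functions $y\mapsto y^r$ with $r\in\Lambda$, which are $\cL(\emptyset)$-definable. ``Definable'' means $\cL(K)$-definable. We write $f'=\partial f$ and $f^\dagger=f'/f$. For a definable function $F$, the symbol $F'$ denotes the derivative in the sense of calculus, so $F'(y)$ and $F(y)'$ have different meanings.

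Let $v\colon K^\times\to\Gamma$ be the valuation given by $\cO$, with $v0=\infty$. The relations $f\preceq g$, $f\prec g$, $f\asymp g$, and $f\sim g$ mean $vf\geq vg$, $vf>vg$, $vf=vg$, and $f-g\prec g$. Subscripts, as in $C_L$ and $\cO_L$, refer to other fields.

A \textbf{simple extension} $K\langle a\rangle$ is the definable closure of $K\cup\{a\}$ in a larger model of $T$, where $a\notin K$. Its elements have the form $F(a)$ with $F\colon K\to K$ definable, and by exchange each of them outside $K$ generates it. Every cut in $K$ is realized by some such $a$, and the cut determines the $\cL$-structure $K\langle a\rangle$ over $K$. An \textbf{interval around $a$} is an open interval of $K$, possibly unbounded, whose extension contains $a$. A property of $y\in K$ holds \textbf{near $a$} if it holds throughout some interval around $a$, and \textbf{arbitrarily near $a$} if it holds somewhere in each. For definable properties, both are equivalent to holding at $a$.

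\subsection{$T$-derivations}\label{subsec:der}
A \textbf{$T$-derivation} is a map obeying the chain rule $F(u)'=\sum_i\frac{\partial F}{\partial Y_i}(u)u_i'$ for all $\cL(\emptyset)$-definable $\cC^1$-functions $F$ on open sets. For example, $(y^r)^\dagger=ry^\dagger$ for $y>0$ and $r\in\Lambda$.

\begin{fact}[\cite{FK21}, Lemmas 2.3 and 2.13]\label{fact:der}
The field $C$ is an elementary $\cL$-substructure of $K$; in particular, $\Lambda\subseteq C$. Given a simple extension $K\langle a\rangle$ and $b\in K\langle a\rangle$, there is a unique $T$-derivation on $K\langle a\rangle$ extending $\partial$ with $a'=b$.
\end{fact}

\begin{lemma}\label{lem:chain}
Let $a\notin K$ lie in a model of $T$ extending $K$, with a $T$-derivation extending $\partial$, and suppose $a'=G(a)$ with $G$ definable. For each definable $F$ there is a definable $E$ such that $F(a)'=E(a)$ and
\begin{equation}\label{eq:chain}
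E(y)\ =\ F(y)'+F'(y)\big(G(y)-y'\big)\qquad\text{for $y$ near $a$.}
\end{equation}
\end{lemma}
\begin{proof}
Write $F(Y)=H(Y,d)$, where $H(Y,Z_1,\dots,Z_n)$ is $\cL(\emptyset)$-definable and $d\in K^n$ is independent for definable closure. Then $(a,d)$ is independent, so $H$ is $\cC^1$ on an open $\cL(\emptyset)$-definable set containing $(a,d)$. This set contains $(y,d)$ for $y$ near $a$. By the chain rule, $E(Y)\coloneqq F'(Y)G(Y)+\sum_i\frac{\partial H}{\partial Z_i}(Y,d)d_i'$ works.
\end{proof}

\noindent
So $K\langle a\rangle$ is closed under the derivation, which is determined there by $G$ and the cut of $a$. Moreover, \emph{$F(a)'>0$ as soon as the right side of~\eqref{eq:chain} is positive arbitrarily near $a$.}

\section{$T$-convex valuations on simple extensions}\label{sec:val}
\noindent
In this section and in Section~\ref{sec:ext}, the valuation ring of a simple extension of $K$ is the convex hull of $C$. It lies over $\cO$ and is $T$-convex in the sense of~\cite{DL95}. For example, suppose $t$ realizes the cut \textbf{just above $\cO$}, that is, $t>\cO$ and $t<d$ for all $d\in K$ with $d>\cO$. Then
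\begin{equation}\label{eq:above}
1\ \prec\ t^r\ \prec\ g\qquad\text{for all positive $r\in\Lambda$ and all $g\succ1$ in $K$.}
\end{equation}

\subsection{The Wilkie inequality}
We need only the following case of it. For $\cO=K$ this is due to Miller~\cite{Mi96}.

\begin{fact}[\cite{vdD97}, Section 5]\label{fact:wilkie}
Let $K\langle b\rangle$ be a simple extension with $b>0$ and $vb\notin\Gamma$. Then $K\langle b\rangle$ has value group $\Gamma\oplus\Lambda vb$ and the same residue field as $K$. Thus each nonzero $f\in K\langle b\rangle$ satisfies $f\sim\phi b^r$ for some $\phi\in K^\times$ and $r\in\Lambda$.
\end{fact}

\subsection{Immediate extensions}
Let $L=K\langle a\rangle$ be a simple extension, and put $v(a-K)\coloneqq\{v(a-y):y\in K\}$. We call $L$ \textbf{immediate} if for each $f\in L^\times$ there is $\phi\in K$ with $f\sim\phi$.

\begin{lemma}\label{lem:mvt}
If $F$ is definable and $F'(a)\asymp\phi\in K^\times$, then $v(F(a)-K)=v\phi+v(a-K)$.
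\end{lemma}
\begin{proof}
After dividing $F$ by $\pm\phi$, there are $c\in C$ and an interval around $a$ on which $F$ is $\cC^1$ and $0<1/c<F'<c$. Redefine $F$ outside this interval so that it is continuous on $K$ and has slope $1$ there. Now $F$ is a bijection of $K$ whose difference quotients lie in $[1/c,c]$, by the mean value theorem. Hence $F(a)-F(y)\asymp a-y$ for all $y\in K$.
\end{proof}

\noindent
The next lemma is a form of the valuation and residue properties of van den Dries and Speissegger~\cite{DS00} and Tyne~\cite{Ty03}; see also Freni~\cite[Section 4]{Fr24}. We claim no novelty for it, but we derive it from Fact~\ref{fact:wilkie} so that nothing further has to be quoted.

\begin{lemma}\label{lem:imm}
If $v(a-K)$ has no largest element, then $L$ is immediate.
\end{lemma}
\begin{proof}
Suppose $b\in L$ is positive and $b\not\sim y$ for all $y\in K$, so $vb=\max v(b-K)$. Write $a=F(b)$. Then $F'(b)\neq0$ since $a\notin K$, and Lemma~\ref{lem:mvt} forces $vF'(b)\notin\Gamma$. In particular $\Gamma_L\neq\Gamma$, so we may choose $b$ with $vb\notin\Gamma$. Then $F'(b)\sim\phi b^{r-1}$ with $\phi\in K^\times$ and $r\in\Lambda$. If $r\neq0$, then $F(Y^{1/r})$ takes the value $a$ at $b^r$ and has derivative $\asymp\phi$ there, again contradicting Lemma~\ref{lem:mvt}. So $r=0$. After dividing $F$ by $\phi$, it is $\cC^1$ and satisfies
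\[
1/2\ <\ yF'(y)\ <\ 2
\]
on an interval of positive elements around $b$.

Pick $y_0$ in this interval, and replace $F(Y)$ by $F(y_0Y)$ if $b\succ y_0$ and by $-F(y_0/Y)$ if $b\prec y_0$. The inequalities now hold on an interval containing all $y\geq1$ in $\cO$. We may also assume $F(1)=0$. Let $t$ realize the cut just above $\cO$. The mean value theorem gives
\[
1\ \preceq\ F(t)\ \preceq\ t,\qquad F(2t)-F(t)\ \asymp\ 1.
\]
By the first of these, Fact~\ref{fact:wilkie}, and~\eqref{eq:above}, we have $F(t)\sim ut^q$ with $u\asymp1$ in $K$ and $q\geq0$ in $\Lambda$. As $2t$ realizes the same cut as $t$, also $F(2t)\sim 2^qut^q$. So $F(2t)-F(t)$ is $\prec1$ if $q=0$ and $\succ1$ if $q>0$, a contradiction.
\end{proof}

\section{Asymptotics in $H_T$-fields}\label{sec:asymp}
\noindent
Consider the convex $\cO$-submodule
\[
I\ =\ I_K\ \coloneqq\ \{y\in K:y\preceq f'\text{ for some }f\in\cO\}.
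\]
The following rules are standard~\cite{AD02,ADH17}.

\begin{lemma}\label{lem:rules}
Let $f,g\in K^\times$.
\begin{enumerate}
\item[(i)] If $f\prec g$, then $f^\dagger<g^\dagger$.
\item[(ii)] $g^\dagger\in I$ if and only if $g\asymp1$. Hence $f^\dagger\sim g^\dagger$ whenever $f\asymp g\not\asymp1$, and $g'\notin I$ whenever $g\succ1$.
\item[(iii)] If $f,g\not\asymp1$, then $f\prec g\Leftrightarrow f'\prec g'$ and $f\sim g\Leftrightarrow f'\sim g'$.
\item[(iv)] If $f\notin I$ and $f\preceq g$, then $f^\dagger-g^\dagger\prec g$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), apply (H1) to $|g/f|$. In (ii), if $g\asymp1$, then $g^\dagger\asymp g'\in I$. Otherwise we may assume $g\succ1$. For $\varepsilon\in\smallo$ and every $c\in C$ we have $g(1+c\varepsilon)\succ1$, so $g^\dagger+c\varepsilon'/(1+c\varepsilon)>0$. Thus $\varepsilon'\prec g^\dagger$, and $g^\dagger\notin I$ by (H2). For (iii), if $u\coloneqq f/g\preceq1$, then $f'/g'-f/g=u'/g^\dagger\prec1$ by (ii); this and the symmetric statement give both equivalences. In (iv), $u\coloneqq f/g$ lies in $\cO$, so $u'\prec f$ and $u^\dagger\prec f/u=g$.
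\end{proof}

\noindent
Below, (i)--(iv) always refer to this lemma.

\subsection{Gaps and $\upl$-freeness}
Put $\Psi\coloneqq\{v(g^\dagger):g\in K,\ g\succ1\}$. We say that $K$ is \textbf{grounded} if $\Psi$ has a largest element. A \textbf{gap} in $K$ is a value $v\gamma>\Psi$ with $\gamma\in K\setminus I$. We say that $K$ has \textbf{asymptotic integration} if for each $\gamma\in K^\times$ there is $e\not\asymp1$ in $K$ with $e'\sim\gamma$.

\begin{definition}
An element $s\in K$ is \textbf{critical} in $K$ if $s-g^\dd\prec g^\dagger$ for all $g\succ1$ in $K$. We call $K$ \textbf{$\upl$-free} if it has no critical element.
\end{definition}

\noindent
For ungrounded $K\neq C$, this agrees with the definition by $\upl$-sequences used in~\cite{Ka22}; see~\cite[Corollary 11.6.1]{ADH17}. If $K=C$, then $K$ has a gap and is not $\upl$-free. The next lemma condenses what we need from~\cite[Sections 9.2 and 11.5]{ADH17}. The formula for $e$ in its proof goes back to Rosenlicht~\cite{Ro83}.

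\begin{lemma}\label{lem:critical}
For $\gamma\in K^\times$, the following are equivalent:
\begin{enumerate}
\item[(a)] there is no $e\not\asymp1$ in $K$ with $e'\sim\gamma$;
\item[(b)] $\gamma^\dagger$ is critical;
\item[(c)] $\gamma\notin I$, and $\gamma\preceq g^\dagger$ for all $g\succ1$ in $K$.
\end{enumerate}
\end{lemma}
\begin{proof}
Given $g\succ1$, put $w\coloneqq\gamma/g^\dagger$, so $w^\dagger=\gamma^\dagger-g^\dd$. If (b) fails, take $g$ with $w^\dagger\succeq g^\dagger$ and put $e\coloneqq\gamma/w^\dagger$. By (iv),
\[
e^\dagger\ =\ w^\dagger+(g^\dd-w^\dd)\ \sim\ w^\dagger.
\]
So $e'\sim\gamma$, and $e\not\asymp1$ by (ii). Thus (a) implies (b).

Assume (b). For each $g\succ1$ we have $(gw^{\pm1})^\dagger\sim g^\dagger$, so $gw^{\pm1}\succ1$ by (i) and (ii). Multiplying $1/g\prec w\prec g$ by $g^\dagger$ gives
\begin{equation}\label{eq:between}
(1/g)'\ \prec\ \gamma\ \prec\ g'\qquad\text{for all $g\succ1$ in $K$.}
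\end{equation}
Hence $\gamma\notin I$ by (H2). If $w\succ1$ for some $g$, then~\eqref{eq:between} gives $\gamma\prec w'=ww^\dagger\prec wg^\dagger=\gamma$, which is absurd. This proves (c). Finally, (c) implies~\eqref{eq:between}, and~\eqref{eq:between} implies (a).
\end{proof}

\begin{corollary}\label{cor:nogap}
If $K$ is grounded or $\upl$-free, then $K$ has no gap.
\end{corollary}
\begin{proof}
Let $v\gamma$ be a gap. Then $\gamma^\dagger$ is critical. So for each $g\succ1$, the element $h\coloneqq g^\dagger/\gamma\succ1$ has $h^\dagger\prec g^\dagger$, and $K$ is ungrounded.
\end{proof}

\subsection{Preservation under simple extensions}
In this subsection, $L=K\langle a\rangle$ is a simple $H_T$-field extension of $K$ with $C_L=C$, so Section~\ref{sec:val} applies to it.

\begin{lemma}\label{lem:grounded}
The set $\Psi_L\setminus\Psi$ has at most one element. In particular, if $K$ is grounded, then so is $L$.
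\end{lemma}
\begin{proof}
Let $b\in L$ with $b>C$ and $v(b^\dagger)\notin\Psi$. Then $vb\notin\Gamma$ by (ii). For $f\succ1$ in $L$, Fact~\ref{fact:wilkie} and (ii) give $f^\dagger\sim\phi^\dagger+rb^\dagger$ with $\phi\in K^\times$ and $r\in\Lambda$. If $\phi\asymp1$, then $r\neq0$ and $f^\dagger\asymp b^\dagger$. Otherwise $v(\phi^\dagger)$ lies in $\Psi$ and so differs from $v(b^\dagger)$, and $v(f^\dagger)$ is one of these two values.
\end{proof}

\begin{proposition}\label{prop:free}
Suppose $a'-pa\in K$ for some $p\in K$. If $K$ is $\upl$-free, then so is $L$.
\end{proposition}
\begin{proof}
Suppose $t$ is critical in $L$. No $y\in K$ is critical in $K$, so for each $y\in K$ there is $g\succ1$ in $K$ with
\[
t-g^\dd\ \prec\ g^\dagger\ \preceq\ y-g^\dd\ \sim\ y-t.
\]
Thus $t\notin K$, the set $v(t-K)$ has no largest element, and
\begin{enumerate}
\item $t-y\notin I_L$ for all $y\in K$;
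\item for each $h\succ1$ in $K$ there is $y\in K$ with $t-y\prec h^\dagger$ (take $y=h^\dd$).
\end{enumerate}
By Lemma~\ref{lem:imm}, $L=K\langle t\rangle$ is immediate. So $a=F(t)$ for a definable $F$ with $F'(t)\asymp\phi\in K^\times$. Replace $a$ and $p$ by $a/\phi$ and $p-\phi^\dagger$. We still have $a'-pa\in K$, and now $v(a-K)=v(t-K)$ by Lemma~\ref{lem:mvt}. Hence (1) and (2) hold with $a$ in place of $t$.

As $p$ is not critical, there is $g\succ1$ in $K$ with $g^\dd-p\succeq g^\dagger$. Lemma~\ref{lem:critical} gives $h\in K$ with $h'\sim g^\dagger$. Then $h\succ1$ by (ii), so $h^\dagger\prec g^\dagger$. Take $y\in K$ with $e\coloneqq a-y\prec h^\dagger$. Neither $e$ nor $h^\dagger$ lies in $I_L$, so (iv) gives
\[
h^\dd-e^\dagger\ \prec\ h^\dagger,\qquad h^\dd-g^\dd\ \prec\ g^\dagger.
\]
In particular, $h^\dd-p\succeq g^\dagger$. Since $e'-pe\in K$, the element $z\coloneqq y+(e'-pe)/(h^\dd-p)$ lies in $K$. But
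\[
a-z\ =\ e\cdot\frac{h^\dd-e^\dagger}{h^\dd-p}\ \prec\ \frac{(h^\dagger)^2}{g^\dagger}\ \sim\ \frac{h^\dagger}{h}\ =\ -(1/h)',
\]
so $a-z\in I_L$, contradicting (1).
\end{proof}

\section{Adjoining integrals and exponential integrals}\label{sec:ext}
\noindent
Each extension below is given by a cut and a definable function $G$. We let $a$ realize the cut, value $L=K\langle a\rangle$ by the convex hull of $C$, and extend $\partial$ by $a'=G(a)$, using Fact~\ref{fact:der}.

\begin{lemma}\label{lem:test}
Suppose that $L$ is immediate or $va\notin\Gamma$, and that $f'>0$ for all $f>C$ in $L$. Then $L$ is an $H_T$-field extension of $K$ with $C_L=C$.

Suppose also that $b$ lies in an $H_T$-field extension $M$ of $K$, realizes the cut of $a$, and satisfies $b'=G(b)$. If the $\cL(K)$-embedding $\iota\colon L\to M$ with $\iota(a)=b$ sends some coinitial subset of $L^{>C}$ outside $\cO_M$, then $\iota$ is an embedding of $H_T$-fields.
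\end{lemma}
\begin{proof}
We have $\cO_L=C+\smallo_L$, by Fact~\ref{fact:wilkie} in the case $va\notin\Gamma$. The field $C_L$ lies in $\cO_L$, so it meets $\smallo_L$ only in $0$, and therefore equals $C$. The map $\iota$ commutes with the derivations by Lemma~\ref{lem:chain}. It sends $\cO_L$ into $\cO_M$ because it fixes $C$, and it sends $L\setminus\cO_L$ outside $\cO_M$ by hypothesis.
\end{proof}

\subsection{The case of asymptotic integration}
Let $D$ be one of the two group homomorphisms $y\mapsto y'$ on $K$ and $y\mapsto y^\dagger$ on $K^{>0}$. We use the same letter in extensions of $K$.

\begin{proposition}\label{prop:adjoin}
Suppose $K$ has asymptotic integration, and let $s\in K$ be outside the image of $D$. Then $K$ has an $H_T$-field extension $L=K\langle a\rangle$ with $Da=s$ and $C_L=C$ which embeds over $K$ into every Liouville closed $H_T$-field extension $M$ of $K$. Moreover, $K^{>C}$ is coinitial in $L^{>C}$.
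\end{proposition}
\begin{proof}
We may replace $s$ by any $s-Dy$, so we may assume that $s$ is of one of two kinds:
\begin{itemize}
\item \emph{small}: $s\in I$. Let $B$ be $\smallo$ if $Dy=y'$, and $1+\smallo$ if $Dy=y^\dagger$.
\item \emph{large}: $s-Dy\notin I$ for all $y$. Let $B$ be the whole domain of $D$.
\end{itemize}
For $y\in B$, choose $e_y\not\asymp1$ in $K$ with $e_y'\sim s-Dy$, and put $A\coloneqq\{y\in B:e_y>0\}$. We read off signs from (i). If $s$ is small, then $e_y\prec1$, so $A=\{y\in B:Dy>s\}$, and $D$ is decreasing on $B$. If $s$ is large, then $e_y\succ1$, so $A=\{y\in B:s-Dy>I\}$, and for $y<z$ in $B$ the difference $Dz-Dy$ is positive or in $I$. Either way, $A$ is downward closed in $B$, and $s-Dy$ has one sign on $A$ and the opposite sign on $B\setminus A$.

Take $a$ with $A<a<B\setminus A$, and with $a>0$ if $B=K^{>0}$. Let $G(Y)$ be $s$ or $sY$, so that $Da=s$. Given $M$, take $b\in M$ with $Db=s$. If $s$ is small, then by (ii) and (H2) we can adjust $b$ by a constant of $M$ to lie in $\smallo_M$ or $1+\smallo_M$, respectively. We first check that the conditions on $a$ determine its cut, that $b$ realizes this cut, and that $K^{>C}$ is coinitial in $L^{>C}$.

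\smallskip\noindent
\emph{Case 1: $B\neq K^{>0}$.} For distinct $y,z\in B$ with $z-y\not\asymp1$, we have
\begin{equation}\label{eq:lin}
Dz-Dy\ \sim\ (z-y)'.
\end{equation}
This is trivial unless $B=1+\smallo$, where $Dz-Dy\sim(z/y-1)'$ and (iii) applies. Taking $z=y+ce_y$ with $c\in C\setminus\{1\}$ gives $s-Dz\sim(1-c)e_y'$, so $e_z\sim(1-c)e_y$. Thus $A$ and $B\setminus A$ are nonempty and determine a cut in $K$, and $(a-y)/e_y-c$ has the sign of $1-c$. Hence
\[
a-y\ \sim\ e_y\qquad\text{for all }y\in B.
\]
So $v(a-K)$ has no largest element, and $L$ is immediate by Lemma~\ref{lem:imm}. Coinitiality follows. For $y\in B$ we have $b-y\prec1$ if $s$ is small, and $b-y\succ1$ by (ii) if $s$ is large. So~\eqref{eq:lin}, applied in $M$, gives $(b-y)'\sim e_y'$. Thus $b-y\sim e_y$, and $b$ realizes the cut of $a$.

\smallskip\noindent
\emph{Case 2: $B=K^{>0}$.} Let $y\in B$. Since $e_y^\dagger\prec e_y'\sim s-y^\dagger$, both elements $y|e_y|^{\pm1}$ lie on the same side of $a$ as $y$. Hence
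\[
a/y>|e_y|\quad\text{or}\quad a/y<|e_y|^{-1}.
\]
So $va\notin\Gamma$. By Fact~\ref{fact:wilkie}, each $f>C$ in $L$ either has value in $\Gamma$ or satisfies $f\asymp(a/y)^r\succeq|e_y|^{|r|}$ for some $y\in B$ and nonzero $r\in\Lambda$. Coinitiality follows. Also $(b/y)^\dagger\sim e_y'\notin I_M$, so by (i) and (ii) we have $b>y$ exactly when $e_y>0$. Thus $b$ realizes the cut of $a$.

\smallskip
By Lemma~\ref{lem:test}, it remains to show that $F(a)'>0$ whenever $F$ is definable and $F(a)>C$. Take $d\in K$ with $C<2d<F(a)$. For $y$ near $a$ we have $F(y)-d>C$, so $F(y)'>d'>0$. The two cases show that $A$ has no largest element and $B\setminus A$ has no least element. So if both are nonempty, then $G(y)-y'$ takes both signs arbitrarily near $a$. As $F'$ has constant sign near $a$, the right side of~\eqref{eq:chain} is positive arbitrarily near $a$, as required.

Otherwise we are in Case 2. Replacing $a,s$ by $1/a,-s$ if necessary, we have $a>K$ and $0<y^\dagger<s$ for all $y>C$ in $K$. For large $y$,
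\[
E(y)\ >\ d'+yF'(y)(s-y^\dagger).
\]
If $F'\geq0$ near $a$, we are done. If not, then $F$ decreases to a limit in $K$ at $+\infty$. For all large $z$, the mean value theorem gives $y\in(z,2z)$ with $|yF'(y)|\leq2\big(F(z)-F(2z)\big)<d'/s$, and then $E(y)>0$.
\end{proof}

\subsection{The grounded case and the gap case}

\begin{proposition}\label{prop:fork}
Let $\gamma\in K^{>0}$ satisfy the conditions of Lemma~\ref{lem:critical}, and let $a$ realize the cut just above $\cO$. Let $K_1$ be $K\langle a\rangle$ with $a'=\gamma$. If $v\gamma$ is a gap, also let $K_2$ be $K\langle a\rangle$ with $a'=\gamma a^2$, so that $(-1/a)'=\gamma$. These are grounded $H_T$-field extensions of $K$ with constant field $C$. For every Liouville closed $H_T$-field extension $M$ of $K$, either $K_1$ embeds into $M$ over $K$, or $v\gamma$ is a gap in $K$ and $K_2$ does.
\end{proposition}
\begin{proof}
Let $L$ be either extension, with $G(Y)=\gamma$ or $G(Y)=\gamma Y^2$. For $g\succ1$ in $K$ we have $a^\dagger\prec g^\dagger$: in $K_1$ because $a^\dagger=\gamma/a\prec\gamma$, and in $K_2$ because $a\prec g^\dagger/\gamma$ by~\eqref{eq:above}.

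We claim that $f^\dagger>0$ for all $f\asymp a$ in $L$. By Fact~\ref{fact:wilkie} we may scale $f$ by an element of $C^\times$ to get $f=F(a)\sim a$. Then $|F(y)-y|<y/6$ near $a$. Every interval around $a$ contains $[c,2c]$ for all large $c\in C$, and for such $c$ we get $F(2c)-F(c)>c/2$. By the mean value theorem, $F'>1/2$ arbitrarily near $a$, and hence near $a$. For large $c\in C$ we have $F(c)\in\cO$, so $F(c)'\prec\gamma$, and~\eqref{eq:chain} gives
\[
E(c)\ =\ F(c)'+F'(c)G(c)\ \geq\ F(c)'+\gamma/2\ >\ 0.
\]
This proves the claim. Applying it to $au^{\pm1}$ shows that $|u^\dagger|<a^\dagger$ for all $u\asymp1$ in $L$.

Now let $f>C$ in $L$, and write $f=u\phi a^r$ with $u\asymp1$, $\phi\in K^\times$, and $r\in\Lambda$. By~\eqref{eq:above}, either $\phi\succ1$, or $\phi\asymp1$ and $r>0$. In the first case $f^\dagger=\phi^\dagger+u^\dagger+ra^\dagger\sim\phi^\dagger>0$. In the second, $f^{1/r}\asymp a$, so $f^\dagger>0$ by the claim. By Lemma~\ref{lem:test}, $L$ is an $H_T$-field with $C_L=C$. It is grounded by Lemma~\ref{lem:grounded}, as $v(a^\dagger)>\Psi$. The same two cases show that the powers $a^r$ with $r>0$ are coinitial in $L^{>C}$.

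Given $M$, take $e\in M$ with $e'=\gamma$, and subtract a constant to arrange $e\not\asymp1$. By~\eqref{eq:between} and (iii), we have $1/g\prec e\prec g$ for all $g\succ1$ in $K$. If $e\succ1$, put $b\coloneqq e$. If $e\prec1$, then $v\gamma$ is a gap in $K$ by (ii), and we put $b\coloneqq-1/e$, so $b'=\gamma b^2$. In both cases $b\succ1$ and $b'>0$, so $b$ is positive and realizes the cut just above $\cO$. As $b^r\succ1$ for $r>0$, Lemma~\ref{lem:test} gives the embedding.
\end{proof}

\section{$T$-Liouville closures}\label{sec:closures}

\begin{definition}[\cite{Ka22}]\label{def:closure}
An $H_T$-field extension $L$ of $K$ is a \textbf{$T$-Liouville extension} if $C_L=C$ and $L$ is a union of subfields $K\langle t_1,\dots,t_n\rangle$ in which, for each $i$, either $t_i'$ or $t_i^\dagger$ (with $t_i\neq0$) belongs to $K\langle t_1,\dots,t_{i-1}\rangle$. If $L$ is also Liouville closed, it is a \textbf{$T$-Liouville closure} of $K$.
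\end{definition}

\noindent
By Lemma~\ref{lem:chain}, each $K\langle t_1,\dots,t_i\rangle$ here is an $H_T$-field with constant field $C$. Being a $T$-Liouville extension is transitive and is preserved under unions of chains.

Let $L$ be a $T$-Liouville extension of $K$. Integrals and exponential integrals in $L$ are unique up to addition of, or multiplication by, elements of $C$. This has two consequences. First, $|L|\leq|K|+|\cL|$, since there are at most this many tuples $(t_1,\dots,t_n)$. Second, a Liouville closed $H_T$-subfield of $L$ containing $K$ contains all these tuples, so it equals $L$. In particular,
\begin{equation}\label{eq:onto}
\text{an embedding over $K$ between $T$-Liouville closures of $K$ is an isomorphism.}
\end{equation}

\begin{proposition}\label{prop:one}
If $K$ is grounded or $\upl$-free, then some $T$-Liouville closure of $K$ embeds over $K$ into every Liouville closed $H_T$-field extension of $K$.
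\end{proposition}
\begin{proof}
Let $L$ be a $T$-Liouville extension of $K$. A gap $v\gamma$ in $L$ would be a gap in a subfield $K\langle t_1,\dots,t_n\rangle$ containing $\gamma$. That subfield is grounded or $\upl$-free, by Lemma~\ref{lem:grounded} and Proposition~\ref{prop:free}. So $L$ has no gap, by Corollary~\ref{cor:nogap}.

It follows that if $L$ is not Liouville closed, then it has a proper $T$-Liouville extension which embeds over $L$ into every Liouville closed $H_T$-field extension of $L$. Indeed, Proposition~\ref{prop:adjoin} provides one if $L$ has asymptotic integration, and Proposition~\ref{prop:fork} does otherwise. Iterate this step from $K$, taking unions at limit stages. By the cardinality bound, the chain ends at a $T$-Liouville closure. The embeddings are built along the same chain.
\end{proof}

\begin{theorem}\label{thm:main}
Up to isomorphism over $K$, the number of $T$-Liouville closures of $K$ is one if $K$ is grounded or is ungrounded and $\upl$-free, and it is two otherwise. Every Liouville closed $H_T$-field extension $M$ of $K$ contains a $T$-Liouville closure of $K$.
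\end{theorem}
\begin{proof}
If $K$ is grounded or $\upl$-free, apply Proposition~\ref{prop:one} and~\eqref{eq:onto}. Suppose $K$ is neither. We first find a $T$-Liouville extension $K_0$ of $K$ which embeds over $K$ into every $M$ and has a gap $v\gamma$ with $\gamma>0$ and $s\coloneqq\gamma^\dagger\in K$.

If $K$ does not have asymptotic integration, then $K_0\coloneqq K$ works by Lemma~\ref{lem:critical}, as $K$ is ungrounded. Otherwise, let $s$ be critical in $K$. By that lemma, $s\neq y^\dagger$ for all $y\in K^\times$, so Proposition~\ref{prop:adjoin} gives $K_0=K\langle\gamma\rangle$ with $\gamma>0$ and $\gamma^\dagger=s$. For $h\succ1$ in $K_0$, coinitiality gives $g\in K$ with $1\prec g\prec h$. Then $g^\dagger\preceq h^\dagger$ by (i), and by (iv),
\[
s-h^\dd\ =\ (s-g^\dd)+(g^\dd-h^\dd)\ \prec\ h^\dagger.
\]
Thus $K_0$ is ungrounded and $s$ is critical in $K_0$. So $v\gamma$ is a gap in $K_0$ by Lemma~\ref{lem:critical}.

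Let $K_1$ and $K_2$ be the grounded extensions of $K_0$ given by Proposition~\ref{prop:fork}, and let $L_1$ and $L_2$ be their $T$-Liouville closures given by Proposition~\ref{prop:one}. Both are $T$-Liouville closures of $K$. An embedding $K_0\to M$ over $K$ extends to $K_1$ or $K_2$, and then to $L_1$ or $L_2$. This proves the last assertion. By~\eqref{eq:onto}, it also shows that every $T$-Liouville closure of $K$ is isomorphic over $K$ to $L_1$ or $L_2$.

Finally, consider the equation $Y''=sY'$ over $K$. Its solutions in $L_1$ form the set $C+Ca$, where $a\succ1$. Its solutions in $L_2$ form the set $C+Ca^{-1}$, which lies in $\cO_{L_2}$. So $L_1$ and $L_2$ are not isomorphic over $K$.
\end{proof}

\noindent
By the last assertion and the remarks before~\eqref{eq:onto}, the $T$-Liouville closures of $K$ are exactly its minimal Liouville closed $H_T$-field extensions, so the theorem counts these as well.

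\end{document}
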